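\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{Total colourings of powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos and de Mello conjectured that the $k$th power of the $n$-cycle, for $k\geq 2$ and $n\geq 2k+2$, has total chromatic number $2k+2$ when $n$ is odd and less than $3k+3$, and $2k+1$ otherwise.

We prove their conjecture for every even $n$, for every $n<3k+3$, and for every $n\geq 14k+17$. In particular, for each $k$ only finitely many of these graphs need $2k+2$ colours. We also prove the Total Colouring Conjecture for all powers of cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph of maximum degree $\Delta$. A \textbf{total colouring} of $G$ colours the vertices and edges so that adjacent or incident elements get different colours. Write $\chi''(G)$ for the least number of colours needed. Clearly $\chi''(G)\geq\Delta+1$, and the Total Colouring Conjecture of Behzad and Vizing says that $\chi''(G)\leq\Delta+2$. Call $G$ \textbf{type 1} if $\chi''(G)=\Delta+1$ and \textbf{type 2} if $\chi''(G)=\Delta+2$.

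\begin{definition}
The \textbf{power of a cycle} $C_n^k$ is the circulant graph on $\mathbb{Z}_n$ with edges $\{x,x+d\}$ for $1\leq d\leq k$. Such an edge has \textbf{length} $d$, \textbf{left end} $x$, and \textbf{right end} $x+d$.
\end{definition}

Throughout, $k\geq2$ and $n\geq 2k+2$. This excludes only cycles and complete graphs, and it gives $\Delta=2k$. Distances between vertices are measured around the $n$-cycle.

\medskip

Campos and de Mello \cite{CM2} conjectured that $C_n^k$ is type 2 if $n$ is odd and $n<3k+3$, and is type 1 otherwise. They proved this for $k=2$ \cite{CM1}, and they proved the bound $\Delta+2$ for even $n$ \cite{CM2}. The closest earlier work is that of Zorzi, de Figueiredo, Machado, Zatesko, and Souza \cite{Z}. They settled $k=3,4$, gave thresholds for $k=5,7$, and showed that $C_n^k$ is type 1 when $k$ is even and $n\geq4k^2+2k$. Further special families appear in \cite{P1,P2}.

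Two consequences of the conjecture have, to our knowledge, remained open. One is that for each $k$ all but finitely many $C_n^k$ are type 1. The other is the Total Colouring Conjecture for powers of cycles. General results give the latter when $\Delta\geq 3n/4$ \cite{HH} and, by a recent preprint \cite{T}, when $\Delta$ is sufficiently large. We prove both consequences, along with the whole even case of the conjecture.

\begin{thm}\label{main}
Let $k\geq 2$ and $n\geq 2k+2$.
\begin{enumerate}
\item If $n$ is even then $C_n^k$ is type 1.
\item If $n$ is odd then $\chi''(C_n^k)\leq 2k+2$, with equality when $n<3k+3$.
\item If $n\geq14k+17$, or if $k$ is even and $n\geq 12k+7$, then $C_n^k$ is type 1.
\end{enumerate}
\end{thm}

This is not the full conjecture of Campos and de Mello. For odd $n$ between $3k+3$ and the bound in (3) we do not decide the type in general.

Section~\ref{prelim} develops two constructions, one by tiling the circle and one by switching edges across an axis of reflection. Tiling handles nearly all even $n$ in Section~\ref{even sec} and gives part (2) in Section~\ref{tcc sec}. Switching handles large odd $n$ in Section~\ref{odd sec} and the last even family, $n=4k+6$, in Section~\ref{last sec}.

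\section{Preliminaries}\label{prelim}

Put a \textbf{loop} at each vertex to carry the colour of that vertex. A \textbf{factor} is a set of edges and loops meeting every vertex exactly once. It is \textbf{proper} if any two of its loops are at distance greater than $k$. Each vertex meets $2k$ edges and one loop, so $C_n^k$ is type 1 exactly when its edges and loops can be partitioned into $2k+1$ proper factors. The term $2$-factor keeps its usual meaning of a spanning $2$-regular subgraph without loops.

Besides Vizing's edge colouring theorem, we use three published results.
\begin{itemize}
\item A circulant graph on $\mathbb{Z}_n$ decomposes into perfect matchings if one of its edge lengths has even order in $\mathbb{Z}_n$ (Stern and Lenz \cite{SL}).
\item A complete multipartite graph with at least three parts, all of size $2$, is type 1 (Bermond \cite{B}).
\item A graph on $n$ vertices with $\Delta\geq n-4$ has $\chi''\leq\Delta+2$ (Yap, Wang, and Zhang \cite{YWZ}).
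\end{itemize}

Let $\kappa$ be the least odd integer greater than $k$, and note that $\kappa\leq 2k-1$. For $t\geq1$ put
\[
I_t=\{s\in\mathbb{Z} : s\equiv t \bmod 2,\ t\kappa\leq s\leq t(2k+1)\}.
\]

\begin{lemma}\label{arith}
Every $s\in I_t$ can be written as $tq+2e$ with $q$ odd, $\kappa\leq q\leq2k-1$, and $0\leq e\leq t$, where $e\geq1$ unless $s=t\kappa$. The union of the $I_t$ contains the following integers.
\begin{enumerate}
\item For $k$ even, all even $s\geq2k+2$ and all odd $s\geq 3k+3$.
\item For $k$ odd, all even $s\geq 2k+4$ other than $4k+4$ and $4k+6$, and all odd $s\geq3k+6$ other than $s=23$ when $k=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>t\kappa$ take the largest odd $q$ with $tq<s$. No integer of the parity of $t$ falls between $I_t$ and $I_{t+2}$ provided $t(2k+1-\kappa)\geq2\kappa-2$. For even $k$ this holds when $t\geq2$. For odd $k$ it holds when $t\geq4$, and when $t=3$ and $k\geq5$. The remaining gaps with $t\geq 2$ are the ones listed.
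\end{proof}

The \textbf{nest} on $\ell$ consecutive points joins the first to the last, the second to the second last, and so on. Its edges have lengths $\ell-1,\ell-3,\ldots$, and when $\ell$ is odd its centre is unmatched. A \textbf{tile} is a matching on an odd number of consecutive points which has distinct edge lengths and misses one point, together with a loop at that point. The tiles below are of a kind familiar from Langford's problem, see \cite{D}.

\begin{lemma}\label{tile}
For $w\geq1$ there is a tile on $2w+1$ points with lengths $2,\ldots,w+1$. For even $w$ there is also one whose lengths are $2,\ldots,w+2$ with one odd number omitted.
\end{lemma}

\begin{proof}
Let $a+b=w$ with $a\geq1$ and $b\geq 0$. Put nests on $\{0,\ldots,2a-1\}$ and $\{2a,\ldots,2w\}$, and replace $\{a-1,a\}$ by $\{a-1,2a+b\}$. The lengths are now $3,5,\ldots,2a-1$, and $2,4,\ldots,2b$, and $w+1$. For the first tile take $a=\lceil w/2\rceil$. For the second take $a=w/2-1$ if $w\geq4$, which omits $w-1$. If $w=2$ use the nest on five points instead.
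\end{proof}

The next proof joins solutions on smaller circles end to end. Colourings of powers of cycles are also composed in this way in \cite{Z}.

\begin{lemma}\label{tiling}
Let $T$ be a tile on $q\geq 3$ points with set of lengths $\Lambda\subseteq\{2,\ldots,k\}$. Let $n=tq+2e$ with $0\leq e\leq t$, and with $e\geq1$ if $t$ is odd. Then the loops of $C_n^k$ and the edges with lengths in $\Lambda\cup\{1\}$ can be partitioned into $q+2$ factors, in each of which the loops are at distance at least $q$.
\end{lemma}

\begin{proof}
Consider \emph{long} arcs $x\to x+q$ and \emph{short} arcs $x\to x+2$ on $\mathbb{Z}$. Call $m\geq 1$ a \emph{period} if the arcs can be partitioned into two-way infinite directed paths, each invariant under translation by $m$. Exactly $q+2$ arcs pass over $-1/2$, and each path contains exactly one of them. So these arcs index the paths.

If $m$ and $m'$ are periods then so is $m+m'$. Indeed, for each arc $A$ over $-1/2$, follow its path in the first partition from $A$ to $A+m$. Then follow the translate by $m$ of its path in the second partition up to $A+m+m'$, and continue periodically.

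Three periods can be seen directly.
\begin{itemize}
\item For $q+2$, alternate long and short arcs.
\item For $2q$, use only one kind of arc in each path.
\item For $2q+2$, let the short arcs between even integers form one path. In the other paths repeat the sequence long, short, long, starting from an even integer.
\end{itemize}
If $t$ is even then $n$ is a sum of $t/2$ numbers from $\{2q,2q+2,2(q+2)\}$. If $t$ is odd, subtracting $q+2$ reduces to the even case. Hence $n$ is a period.

Replace each short arc $x\to x+2$ by the edge $\{x,x+1\}$, and each long arc $x\to x+q$ by the translate of $T$ on $\{x,\ldots,x+q-1\}$. Modulo $n$, each path becomes a factor. Every edge of length $1$ and every translate of $T$ is used once, so these factors partition the stated edges and loops. The translates within one factor are disjoint, so their loops are at distance at least $q$.
\end{proof}

For the second construction we fix a matching in $C_n^k$ and call its edges \textbf{cuts}. The \textbf{weight} of a path or cycle is its number of vertices plus its number of cuts.

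\begin{definition}
A \textbf{splitting} of a $2$-factor $F$ is a $2$-colouring of its half-edges in which the two half-edges at each vertex differ, and the two halves of an edge differ if and only if that edge is a cut.
\end{definition}

The weight counts colour changes, so $F$ has a splitting exactly when all its cycles have even weight. Regard each half of a cut as the loop at its vertex. A splitting then gives two factors, which partition the uncut edges of $F$ and the loops at the ends of its cuts. The two loops from one cut go to different factors.

To make these factors proper we need to control which loop goes where. Declare some cuts to be \textbf{pinned}. The \textbf{pieces} of $F$ are the paths and cycles left after deleting the pinned cuts. A cycle is \textbf{good} if its weight is even. A path joining a left end of a pinned cut to a right end is \textbf{good} if its weight is odd, and a path joining two left ends or two right ends is \textbf{good} if its weight is even. Other pieces are \textbf{bad}. If all pieces are good, then $F$ has a splitting in which the left halves of all its pinned cuts have the same colour.

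Let $\rho(x)=-x$ and $U=\{x:0<x<n/2\}$. Call a vertex or edge \textbf{fixed} if $\rho$ maps it to itself. Let $F_d$ be the $2$-factor formed by the edges of length $d$. Exchanging edges along $4$-cycles is a standard way to alter such $2$-factors, see for instance \cite{BFM}. We use $4$-cycles invariant under $\rho$.

\begin{lemma}\label{switch}
Suppose that the set of cuts and the set of pinned cuts are $\rho$-invariant, and that every fixed edge is an unpinned cut. Suppose also that, for each $d$, every piece of $F_d$ lying inside $U$ is good and meets no fixed edge. Then $C_n^k$ decomposes into $2$-factors $F_1',\ldots,F_k'$ with only good pieces, where $F_d'$ contains the cuts of length $d$.

If $n$ is even and no cut is pinned, we can arrange the following as well. Edges move only between $2$-factors whose indices have the same parity. An edge moves only if the distances of its ends from $n/2$ sum to at most $k$. If all $F_d$ with $d$ odd have only good pieces, then they are unchanged.
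\end{lemma}

\begin{proof}
The $2$-factors will remain $\rho$-invariant throughout. Since $\rho$ interchanges left and right ends, it takes good pieces to good pieces.

First, a piece $P$ with $\rho P=P$ is good. Its non-fixed vertices and cuts come in pairs, and all fixed edges are cuts, so its weight has the parity of its number of fixed vertices and edges. The map $\rho$ fixes no two adjacent vertices, so it acts nontrivially on $P$. For a cycle the number of fixed vertices and edges is therefore $0$ or $2$. For a path it is $1$, and the ends of the path are interchanged, so one is a left end and the other is a right end.

Call an edge \emph{crossing} if it is $\{x,-y\}$ with $x,y\in U$ and $x\neq y$. Its length $d$ is $x+y$ or $n-x-y$, and in both cases $d'=|x-y|$ is less than $d$. The \emph{switch} at this edge trades
\[
\{x,-y\},\ \{-x,y\}\quad\text{in the $d$th $2$-factor}\qquad\text{for}\qquad \{x,y\},\ \{-x,-y\}\quad\text{in the $d'$th}.
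\]
If $d=x+y$ then $2\min(x,y)<k$, and otherwise $n-2\max(x,y)<k$. So each of these four edges shares an end with a fixed edge. In particular none of them is a cut. Different switches involve disjoint sets of edges, so each switch stays available until it is made.

Suppose a bad piece $P$ of the $d$th $2$-factor contains a crossing edge $\{x,-y\}$ of length $d$. Then $\rho P\neq P$, and the switch turns $P\cup\rho P$ into good pieces. Indeed, if $P$ is a cycle we get a single $\rho$-invariant cycle. If $P$ is a path, let $P_1$ and $P_2$ be its parts on the two sides of the edge. The switch joins $P_1$ to $\rho P_2$ and $\rho P_1$ to $P_2$. The first new path has the weight of $P$, but exactly one of its ends has changed between left and right. So it is good, and so is its mirror image.

Now treat $d=k,k-1,\ldots,1$ in turn, making one such switch for each mirror pair of bad pieces. A switch at stage $d$ affects only that pair and a $2$-factor of smaller index. It remains to see that every bad piece $P$ at stage $d$ contains a crossing edge of length $d$.

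After identifying each vertex $x$ with $-x$, a switch merely trades parallel edges. Therefore $P\cup\rho P$ has the same vertex set as $P_0\cup\rho P_0$ for some piece $P_0$ of the original $F_d$. If $P_0$ contained a fixed vertex or edge, we would have $\rho P=P$. If $P_0$ lay inside $U$ or $-U$, it would be good and untouched by any switch. Both are impossible since $P$ is bad. Thus $P_0$ contains a crossing edge of length $d$. This edge cannot have moved at an earlier stage, so it or its mirror image lies in $P$. This proves the first statement.

If $n$ is even then $d\equiv d'\bmod 2$ in every switch. If no cut is pinned then $P_0$ is a cycle going around the circle, so we may always choose a crossing edge which passes over $n/2$. The remaining statements follow.
\end{proof}

\section{$C_n^k$ for even $n$}\label{even sec}

\begin{prop}\label{spaced}
Let $n=tq+2e$ with $t$ even, $q$ odd, $\kappa\leq q\leq2k-1$, and $0\leq e\leq t$. Then $C_n^k$ has a total colouring with $2k+1$ colours in which vertices of the same colour are at distance at least $q$.
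\end{prop}

\begin{proof}
Write $q=2w+1$, so $1\leq w\leq k-1$. Use the first tile of Lemma~\ref{tile}, unless $k$ is even and $w=k-2$, in which case use the second. Lemma~\ref{tiling} gives $q+2$ factors containing all the loops, with the required spacing. The set of unused lengths is empty or contains an odd number, and an odd number has even order in $\mathbb{Z}_n$. By the theorem of Stern and Lenz, the unused edges decompose into $2(k-w-1)$ perfect matchings. This makes $2k+1$ factors in all.
\end{proof}

\begin{prop}\label{even}
Let $n$ be even, with $n\neq 4k+6$ if $k$ is odd. Then $C_n^k$ is type 1.
\end{prop}

\begin{proof}
By Lemma~\ref{arith} and Proposition~\ref{spaced}, only $n=2k+2$ and $n=4k+4$ remain. The graph $C_{2k+2}^k$ is complete multipartite with $k+1$ parts of size $2$, so it is type 1 by Bermond's theorem. Reduction modulo $2k+2$ is a covering map $C_{4k+4}^k\to C_{2k+2}^k$, and total colourings pull back along covering maps.
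\end{proof}

\section{$C_n^k$ for odd $n$ -- one extra colour}\label{tcc sec}

\begin{prop}\label{tcc}
If $n$ is odd then $\chi''(C_n^k)\leq2k+2$, with equality when $n<3k+3$.
\end{prop}

\begin{proof}
The lower bound is the known parity obstruction behind the conjecture. Every factor has an odd number of loops, and if $n<3k+3$ then a proper factor has fewer than three. So $2k+1$ proper factors contain only $2k+1<n$ loops.

For the upper bound there are three cases.
\begin{itemize}
\item \textbf{Proposition~\ref{spaced} applies to $n+1$ with $q\geq k+2$.} Colour $C_{n+1}^k$ accordingly and delete the vertex $0$. To obtain $C_n^k$ we must add the edges $\{-i,k+1-i\}$ for $1\leq i\leq k$. These form a matching, and the ends of each have different colours because $q\geq k+2$. Give them one new colour.

\item \textbf{$n\in I_t$ for some odd $t$.} If $n>t\kappa$, then Lemmas~\ref{arith}, \ref{tile}, and \ref{tiling} partition the loops and the edges of lengths $1,\ldots,h$ into $2h+1$ proper factors, for some $h\leq k$. If $n=t\kappa$, the same holds with $h=(\kappa-1)/2$: colour $\{x,y\}$ by $x+y$ and the loop at $x$ by $2x$, modulo $\kappa$. The remaining graph has degree $2(k-h)$, so Vizing's theorem colours its edges with at most $2(k-h)+1$ further colours.

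\item \textbf{$n=2k+3$.} Here $\Delta=n-3$, so the theorem of Yap, Wang, and Zhang applies.
\end{itemize}
If $k$ is odd, the first case covers every odd $n$ except $4k+3$ and $4k+5$, by Lemma~\ref{arith}. These two lie in $I_3$. If $k$ is even, the second case covers $n\geq3k+3$. The first covers $2k+5\leq n\leq3k+1$, with $t=2$ and $q$ the largest odd number at most $(n+1)/2$. The third covers what is left.
\end{proof}

\section{$C_n^k$ for large odd $n$}\label{odd sec}

\begin{prop}\label{rows}
Let $a$ and $b$ be odd with $\kappa\leq a,b\leq2k+1$, and let $u,v\geq0$ be integers. If
\[
n=3(2k+1)+2(ua+vb)
\]
then $C_n^k$ is type 1.
\end{prop}

\begin{proof}
Let $O$ and $E$ be the nests on $2\lfloor k/2\rfloor+1$ and $2\lceil k/2\rceil$ points. Each has at least $k$ points, and together they have $2k+1$. The nest $O$ has one edge of each even length up to $k$, and $E$ has one of each odd length up to $k$. Let $E'$ be the nest on $a-|O|$ points, possibly empty, and let $O'$ be the nest on $b-|E|$ points. Then $|E'|$ is even and at most $|E|$, while $|O'|$ is odd and at most $|O|$.

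Going from $0$ to $n/2$, lay down consecutive nests
\[
O,\qquad \underbrace{(E\,O')^v\,E}_{\text{the $E$-row}},\qquad \underbrace{O\,(E'\,O)^u}_{\text{the $O$-row}},\qquad E,
\]
with the first centred at $0$ and the last centred at $n/2$. Extend to the whole circle by $\rho$. The value of $n$ is exactly what makes this fit. The mirror images of the two rows are also called an $E$-row and an $O$-row.

Let the cuts be all edges of the nests. Pin the edges of the copies of $E$ in the $E$-rows and of the copies of $O$ in the $O$-rows. The fixed edges are the edges of the nests centred at $0$ and $n/2$, so they are unpinned cuts.

We check the remaining hypothesis of Lemma~\ref{switch}. Put $c=a$ if $d$ is even and $c=b$ if $d$ is odd. The pinned cuts of length $d$ inside $U$ are successive translates by $c$, and no other cut of length $d$ lies in their row. A piece of $F_d$ inside $U$ is a progression $x+d,x+2d,\ldots,x+jc$, where $x$ and $x+jc$ are left ends of two of these cuts. It stays within the row, so it meets no fixed edge and contains no cut. It stops at the first such left end it reaches, so $j$ is the least positive integer with $d\mid jc$. Its weight is therefore
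\[
\frac{jc}{d}=\frac{c}{\gcd(c,d)},
\]
which is odd. Since it joins a right end to a left end, it is good.

Apply Lemma~\ref{switch}, and split each $F_d'$ so that the left halves of its pinned cuts have the same colour. This gives $2k$ factors. One more factor consists of the cuts themselves and the loops at the centres of the odd nests. Together these partition all edges and loops.

It remains to see that they are proper. Two loops in one factor lie in different nests whose sizes have the same parity. If these nests are copies of $O$ in the same $O$-row, or copies of $E$ in the same $E$-row, then the loops occupy the same position in their nests. One arc between them then has length a positive multiple of $a$ or $b$, and the other contains the nest centred at $0$. In every other case, each arc between the two nests contains a whole copy of $E$ if their sizes are odd, or a whole copy of $O$ if their sizes are even. So the loops are always at distance greater than $k$.
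\end{proof}

\begin{prop}\label{large}
Let $n$ be odd. If $n\geq14k+17$, or if $k$ is even and $n\geq12k+7$, then $C_n^k$ is type 1.
\end{prop}

\begin{proof}
Put $s=(n-6k-3)/2$. Then $s\geq3k+2$ if $k$ is even and $s\geq4k+7$ if $k$ is odd. Unless $(k,s)=(3,23)$, Lemma~\ref{arith} gives
\[
s=tq+2e=(t-e)q+e(q+2),
\]
and Proposition~\ref{rows} applies with $a=q$ and $b=q+2$. In the remaining case $n=67=11\cdot5+2\cdot6$. Here Lemma~\ref{tiling}, with the tile of lengths $2$ and $3$, colours all of $C_{67}^3$ with seven colours.
\end{proof}

\section{$C_{4k+6}^k$}\label{last sec}

\begin{prop}\label{last}
If $k$ is odd then $C_{4k+6}^k$ is type 1.
\end{prop}

\begin{table}[ht]
\caption{Seven proper factors of $C_{18}^3$}\label{eighteen}
\centering
\begin{tabular}{|l|l|}
\hline
loops & edges\\
\hline
2, 7, 11, 16 & 17--0, 1--3, 4--5, 6--8, 9--10, 12--15, 13--14\\
0, 5, 9, 13 & 1--2, 3--4, 6--7, 8--10, 11--12, 14--15, 16--17\\
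4, 14 & 17--1, 0--2, 3--6, 5--7, 8--9, 10--11, 12--13, 15--16\\
3, 12 & 15--0, 16--1, 2--5, 4--6, 7--9, 8--11, 10--13, 14--17\\
6, 15 & 17--2, 0--3, 1--4, 5--8, 7--10, 9--12, 11--14, 13--16\\
1, 10 & 16--0, 2--4, 3--5, 6--9, 7--8, 11--13, 12--14, 15--17\\
8, 17 & 0--1, 2--3, 4--7, 5--6, 9--11, 10--12, 13--15, 14--16\\
\hline
\end{tabular}
\end{table}

\begin{proof}
For $k=3$ see Table~\ref{eighteen}. Now let $k=2j+1\geq5$ and $n=4k+6$. Around the circle lay down
\[
O_1,\ v_1,\ E_1,\ v_2,\ O_2,\ v_3,\ E_2,\ v_4,
\]
where $O_1$ and $O_2$ are nests on $k$ points centred at $0$ and $n/2$, the $E_i$ are nests on $k+1$ points, and the $v_i$ are single vertices. Let the cuts be the edges of the nests, with none pinned. Each length has two cuts, which differ by $n/2$.

For odd $d$ the cycles of $F_d$ have even length, and both cuts lie on one cycle because $\gcd(d,n)$ divides $n/2$. So these cycles are good. Lemma~\ref{switch}, including its second paragraph, gives $2$-factors $F_d'$ whose cycles all have even weight, with $F_1'=F_1$.

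Make two further exchanges with $F_1$.
\begin{itemize}
\item Trade $\{v_1-4,v_1\}$ and $\{v_1-3,v_1+1\}$ in $F_4'$ for $\{v_1-4,v_1-3\}$ and $\{v_1,v_1+1\}$.
\item Trade $\{v_2-2,v_2\}$ and $\{v_2-1,v_2+1\}$ in $F_2'$ for $\{v_2-2,v_2-1\}$ and $\{v_2,v_2+1\}$.
\end{itemize}
None of these edges is a cut. The four longer edges do lie in the stated $2$-factors, since for each of them the distances of its ends from $n/2$ sum to more than $k$. All edges of $F_2'$ and $F_4'$ have even length, so in each exchange the two longer edges lie on different cycles, one on even vertices and one on odd vertices. These two cycles merge into one of even weight.

Thus the $2$-factors with indices $2,\ldots,k$ can still be split. The resulting $2k-2$ factors are proper, because the two loops of each lie in opposite nests.

The exchanges turn $F_1$ into a Hamilton cycle $H$. It visits the vertices in their usual order, except that $v_1-3,\ldots,v_1$ are reversed and $v_2-1,v_2$ are reversed. We must still colour $H$, the cuts of length at least $2$, and the loops at the $v_i$, at the centres of the $O_i$, and at the two middle vertices of each $E_i$. Each vertex meets two edges of $H$ and one other such element. We colour $H$ properly with $\alpha,\beta,\gamma$, and give that other element the colour left over. We must check that the two ends of each cut of length at least $2$ leave over the same colour.

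There are two standard ways to traverse a nest in its usual order.
\begin{itemize}
\item \textbf{An odd nest.} Enter with $\alpha$ and alternate $\alpha,\gamma$, leaving with $\gamma$. Its cuts and its central loop get $\beta$.
\item \textbf{An even nest.} Colour the middle edge $\alpha$. Enter with $\beta$ and alternate $\beta,\gamma$, skipping the middle edge and leaving with $\gamma$. Its longer cuts get $\alpha$, and its two middle loops get $\beta$ and $\gamma$ in some order.
\end{itemize}

Colour the edge entering $O_1$ with $\beta$. If $k\geq7$, colour the edges leaving the first three vertices $\alpha,\beta,\alpha$, and traverse the inner nest on $k-6$ points in the standard way. Next $H$ visits $v_1=j+1$, $j$, $j-1$, $j-2$. Colour the edges leaving these $\beta,\alpha,\beta,\alpha$. The three outer cuts of $O_1$ get $\gamma$ at both ends. If $k=5$, then $H$ visits $-2,-1,3,2,1,0$, and we colour the edges leaving these $\gamma,\beta,\gamma,\beta,\gamma,\alpha$. Both cuts of $O_1$ get $\alpha$. In either case the loop at $0$ gets $\beta$, the loop at $v_1$ gets $\alpha$, and $H$ enters $E_1$ with $\alpha$.

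Leave the first vertex of $E_1$ with $\beta$, and traverse the inner nest on $k-1$ points in the standard way. Leave $v_2$ with $\beta$, and then leave the last vertex of $E_1$ with $\alpha$. The outer cut of $E_1$ gets $\gamma$ at both ends. Finally traverse $O_2$ in the standard way, leave $v_3$ with $\beta$, traverse $E_2$ in the standard way, and leave $v_4$ with $\beta$. This agrees with the starting colour.

The loops of colour $\alpha$ are at the four $v_i$, whose successive distances are $k+1$ or $k+2$. Those of colour $\beta$ are at $0$, at $n/2=2k+3$, at one of $k+1,k+2$, and at one of $-k-1,-k-2$. Colour $\gamma$ has one loop in each $E_i$. So these last three factors are also proper.
\end{proof}

Propositions~\ref{even} and \ref{last} give part (1) of Theorem~\ref{main}. Proposition~\ref{tcc} is part (2), and part (3) follows from part (1) and Proposition~\ref{large}.

\section{Conclusion}

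Every power of a cycle satisfies the Total Colouring Conjecture, and every graph which Campos and de Mello predicted to be type 2 is type 2. Any counterexample to their conjecture must have $n$ odd and $3k+3\leq n\leq14k+15$.

Part of this range is already covered. Proposition~\ref{rows} gives values from $n=6k+3$ on, and Lemma~\ref{tiling} with $q=2k-1$ gives every odd $n$ with $t(2k-1)<n\leq t(2k+1)$ for some odd $t$. The values just above $3k+3$ seem to need another idea. There many colours must each appear on three almost equally spaced vertices, which leaves no room for the full nests that separate the loops in Proposition~\ref{rows}.

\end{document}
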